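# A short proof of asymptotic normality for debiased logistic regression on a hypergraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Miles and Bhattacharya (2026) states that a debiased pseudolikelihood estimator is asymptotically normal in sparse logistic regression with hypergraph dependence. We prove it from two elementary lemmas and the Berry–Esseen theorem. The proof also relaxes their sparsity condition from $s\log d\sqrt{\log n}=o(\sqrt n)$ to $s\log d=o(\sqrt n)$, and allows interactions of either sign and of any bounded strength.

## 1. The theorem

**Model.** Let $X_1,\dots,X_n\in\mathbb R^d$ be i.i.d., and let $\mathcal E$ be a hypergraph on $[n]$ with known weights $g_I$. The response $y\in\{\pm1\}^n$ has conditional law
$$
p(y\mid X)\propto\exp\Big(\sum_{I\in\mathcal E}g_I\prod_{j\in I}y_j+\sum_{i=1}^n y_iX_i^\top\theta\Big).
$$
Put $m_i=m_i(y_{-i})=\sum_{I\ni i}g_I\prod_{j\in I\setminus\{i\}}y_j$. Fix a set $S\subseteq[n]$ that meets each hyperedge at most once, and split it into parts $S_1,S_2$. Write $\operatorname{Av}_k$ for the average over $i\in S_k$.

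Everything may depend on $n$, except for a constant $K\ge1$ such that:

- **(A1)** $\sum_{I\ni i}|g_I|\le K$ for all $i$, and $|S_1|,|S_2|\ge n/K$.
- **(A2)** $\|\theta\|_2\le K$ and $\|\theta\|_0\le s$, where $s\ge1$.
- **(A3)** $\mathbb E(X_1^\top u)^2\ge\|u\|_2^2/K$ and $\mathbb E\cosh(X_1^\top u)\le e^{K\|u\|_2^2}$ for all $u\in\mathbb R^d$.

**Estimator.** Let $r=\sqrt{\log d/n}$, $\lambda=C_0r$ and $w(t)=\operatorname{sech}^2t$. The initial estimator $\tilde\theta$ minimizes $L(\beta)+\lambda\|\beta\|_1$, where
$$
L(\beta)=\operatorname{Av}_1\big[\log\cosh(m_i+X_i^\top\beta)-y_i(m_i+X_i^\top\beta)\big].
$$
Set
$$
\tilde v_i=m_i+X_i^\top\tilde\theta,\qquad \tilde w_i=w(\tilde v_i),\qquad \Gamma=\operatorname{Av}_2[\tilde w_iX_iX_i^\top].
$$
Given a nonrandom $c\ne0$, let $\hat u$ minimize $u^\top\Gamma u$ subject to
$$
\begin{aligned}
\|\Gamma u-c\|_\infty&\le C_1r\|c\|_2,\\
|c^\top(\Gamma u-c)|&\le C_2r\|c\|_2^2,\\
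\max_{i\in S_2}|X_i^\top u|&\le C_3\sqrt{\log n}\,\|c\|_2 .
\end{aligned}\tag{1}
$$
The debiased estimator of $c^\top\theta$ and its estimated variance are
$$
\hat\tau=c^\top\tilde\theta+\operatorname{Av}_2\big[(y_i-\tanh\tilde v_i)X_i^\top\hat u\big],
\qquad \widehat V=\frac{\hat u^\top\Gamma\hat u}{|S_2|}.
$$

If (1) is feasible, the minimum is attained: the problem involves $u$ only through $(X_i^\top u)_{i\in S_2}$, which ranges over a compact set. Otherwise put $\hat u=0$. Ties in each minimization are broken measurably, using only the data of that problem. A ratio with denominator zero is read as $0$.

> **Theorem.** Assume (A1)–(A3), $d\to\infty$ and $s\log d=o(\sqrt n)$. Let $C_0,\dots,C_3$ be any fixed constants above a threshold that depends only on $K$. Then (1) is feasible with probability tending to one, and
> $$\frac{\hat\tau-c^\top\theta}{\sqrt{\widehat V}}\xrightarrow{D}N(0,1).$$

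## 2. Previous work and what is new

Debiasing for independent data is due to Zhang and Zhang [17], van de Geer et al. [14], and Javanmard and Montanari [8]. The second constraint in (1) was introduced by Cai, Cai and Guo [4], and used in logistic regression by Guo et al. [7]. For pairwise network dependence, Mukherjee et al. [12] obtained estimation rates.

The best previous inference result for this model is Theorem 2.1 of Miles and Bhattacharya [11], and I know of no proof other than theirs. It gives the conclusion above under the additional hypotheses
$$
g_I\ge0,\qquad \sum_{I\ni i}g_I\le1,\qquad\text{bounded degree},\qquad s\log d\sqrt{\log n}=o(\sqrt n).
$$

**Our theorem contains theirs.** Their link function is $f=(1+\tanh)/2$, so $2f'=4f(1-f)=w$ and the estimators coincide. Their assumptions, with their standing choice $|S|=\Omega(n)$, give (A1) and (A2). Their eigenvalue and sub-Gaussian assumptions give (A3), by expanding $\cosh$ in even moments; no centering is needed. Their tuning constants, like ours, are taken sufficiently large.

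**What is new** is chiefly the proof, which uses no result of [11] or [12].

| Task | In [11] | Here |
|---|---|---|
| Rate of $\tilde\theta$ | Restricted strong convexity from [12, Prop. 19], then [16, Cor. 9.20] | Lemma 2 and Jensen's inequality |
| Feasibility of (1) | Inversion of a population Hessian, a perturbation bound, Bernstein's inequality | The same Lemma 2, and deleting one term from a minimization |
| Variance lower bound | An auxiliary program, Lagrangian duality, a law of large numbers | Cauchy–Schwarz |
| Taylor remainder and consistency of $\widehat V$ | Separate arguments | One fourth-moment bound |

The proof also settles a point that [11] does not address. That paper treats the summands of $\Gamma$ as independent, and treats $\tilde\theta$ as independent of the covariates in $S_2$. But $\tilde\theta$ and the $m_i$ involve $y_{-S}$, whose law depends on those covariates, so sample splitting does not give this independence. Lemma 1 supplies what is needed in its place.

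**Borrowed ideas.** Conditioning outside an independent set is Besag's coding method [2]. Lemma 1 is a cavity argument, as in statistical physics. Lemma 2 has the form of the inequality in [13] and is in the spirit of the small-ball method [10]. It uses symmetrization and contraction [9], which we prove in the case needed. We also use the standard lasso cone argument [3], self-concordance [1], and leave-one-out analysis [5]. The penalized quadratic in Step 2 is the usual dual form of the debiasing program; see [4, 7, 15].

## 3. Two lemmas

By scaling, assume $\|c\|_2=1$. We abbreviate "with probability tending to one" to w.h.p. Put
$$
v_i=m_i+X_i^\top\theta,\qquad \xi_i=y_i-\tanh v_i .
$$
For $i\in S$, the field $m_i$ depends only on $y_{-S}$, so the model factorizes over $S$. Given $(X,y_{-S})$, the variables $(\xi_i)_{i\in S}$ are therefore independent and centered, with $|\xi_i|\le2$ and variance $w(v_i)$.

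Since $|w'|\le2w$,
$$
e^{-2|t|}\le w(x+t)/w(x)\le e^{2|t|}.\tag{2}
$$
As $w(0)=1$ and $|m_i|\le K$, it follows that
$$
w(v_i+t)\ge\omega_i:=\exp(-2|X_i^\top\theta|-2K-2)\qquad\text{for }|t|\le1.\tag{3}
$$
The weight $\omega_i\in(0,1]$ is a function of $X_i$ alone.

**Lemma 1 (deleting a vertex).** *If $U\in\mathbb R^d$ is a measurable function of $(X_{-i},y_{-i})$, then for $t>0$,*
$$
\mathbb P\big(|X_i^\top U|>t\|U\|_2\big)\le 2e^{2K}e^{-t^2/(4K)}.
$$

*Proof.* Let $q$ be the law of $y_{-i}$ given $X_{-i}$ in the model with vertex $i$ and all hyperedges containing it deleted. Summing out $y_i$ gives
$$
p(y_{-i}\mid X)=\frac{q(y_{-i})\cosh(m_i(y_{-i})+X_i^\top\theta)}{\sum_z q(z)\cosh(m_i(z)+X_i^\top\theta)}\le e^{2K}q(y_{-i}),
$$
because $|m_i|\le K$ and $\log\cosh$ is 1-Lipschitz. Hence the law of $(X,y_{-i})$ is at most $e^{2K}$ times a law under which $X_i$ keeps its distribution and is independent of $U$. Under that law, (A3) and Markov's inequality give the tail bound $2e^{-t^2/(4K)}$. ∎

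Let $\mathcal D=\{\pm\mathbf e_1,\dots,\pm\mathbf e_d,\pm c\}$, where the $\mathbf e_j$ are the standard basis vectors. Let $\|\cdot\|_\circ$ be the norm whose unit ball is the convex hull of $\mathcal D$. Note that $\|u\|_\circ\le\|u\|_1$.

**Lemma 2.** *There are $\kappa,B>0$, depending only on $K$, such that w.h.p.*
$$
\kappa\|u\|_2\le\operatorname{Av}_k\big[\omega_i|X_i^\top u|\big]+Br\|u\|_\circ\qquad\text{for all }u\in\mathbb R^d,\ k=1,2,\tag{4}
$$
*and*
$$
\big\|\operatorname{Av}_1[\xi_iX_i]\big\|_\infty\le Br.\tag{5}
$$

*Proof.* The vectors $Y_i=\omega_iX_i$ are i.i.d. Put $\mu(u)=\mathbb E|Y_1^\top u|$. For $\|u\|_2=1$, Cauchy–Schwarz gives
$$
K^{-2}\le\big(\mathbb E(X_1^\top u)^2\big)^2\le\mu(u)\,\mathbb E\big[\omega_1^{-1}|X_1^\top u|^3\big].
$$
By (A2) and (A3), the last expectation is bounded in terms of $K$. Thus $\mu(u)\ge\kappa\|u\|_2$ for all $u$, with $\kappa=\kappa(K)>0$.

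Let $D_k=\sup_u\sum_{i\in S_k}(\mu(u)-|Y_i^\top u|)$, where suprema are over $\|u\|_\circ\le1$. With independent uniform signs $\varepsilon_i$, we claim that
$$
\begin{aligned}
\mathbb Ee^{rD_k}
&\le\mathbb E\sup_u\exp\Big(2r\sum_{i\in S_k}\varepsilon_i|Y_i^\top u|\Big)
\le\mathbb E\sup_u\exp\Big(2r\sum_{i\in S_k}\varepsilon_iY_i^\top u\Big)\\
&\le\sum_{b\in\mathcal D}\big(\mathbb E\cosh(2rX_1^\top b)\big)^n\le4d^{4K+1}.
\end{aligned}
$$

The first inequality is symmetrization. By Jensen's inequality, replace $\mu(u)$ by $|Y_i'^\top u|$, where the $Y_i'$ are independent copies. Then insert the signs by symmetry, and separate the two samples by Cauchy–Schwarz.

For the second, remove the absolute values one at a time. For functions $A\ge0$ and $z$ of $u$, put $M_\pm=\sup Ae^{\pm z}$. Then
$$
\sup Ae^{|z|}+\sup Ae^{-|z|}\le\max(M_+,M_-)+\min(M_+,M_-)=M_++M_-.
$$
This is the required comparison of averages over $\varepsilon_i$, with $z=2rY_i^\top u$ and $A$ the product of the other factors.

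The third holds because a linear function attains its supremum in $\mathcal D$, and $\omega_i\le1$. The fourth is (A3), since $nr^2=\log d$.

Next let $D_0=\|\sum_{i\in S_1}\xi_iX_i\|_\infty$. By convexity, a centered variable $\xi\in[-2,2]$ satisfies $\mathbb Ee^{t\xi}\le\cosh2t$. Conditioning on $(X,y_{-S})$ therefore gives the same bound:
$$
\mathbb Ee^{rD_0}\le2\sum_{j=1}^d\mathbb E\prod_{i\in S_1}\cosh(2rX_{ij})\le4d^{4K+1}.
$$

By Markov's inequality, each of $D_0,D_1,D_2$ exceeds $(4K+2)nr$ with probability at most $4/d$. Dividing by $|S_k|\ge n/K$ and using homogeneity in $u$ proves the lemma with $B=K(4K+2)$. ∎

## 4. Proof of the theorem

Put $R=2/\kappa^2$, and take
$$
C_0\ge2B,\qquad C_1,C_2\ge2B/\kappa,\qquad C_3\ge R\sqrt{8K}.
$$
Write $h=\tilde\theta-\theta$ and $\delta_i=X_i^\top h=\tilde v_i-v_i$. Let $\eta=s\log d/\sqrt n$. By hypothesis $\eta\to0$, and hence $r\sqrt s\to0$. Throughout, $n$ is large.

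### Step 1. The initial estimator

Suppose (4) and (5) hold. Then $\nabla L(\theta)=-\operatorname{Av}_1[\xi_iX_i]$ has sup norm at most $\lambda/2$. Let $J$ be the support of $\theta$, and put
$$
G=L(\tilde\theta)-L(\theta)-\nabla L(\theta)^\top h\ge0.
$$
Minimality of $\tilde\theta$ gives $L(\tilde\theta)-L(\theta)\le\lambda(2\|h_J\|_1-\|h\|_1)$, so
$$
G+\tfrac\lambda2\|h\|_1\le2\lambda\sqrt s\,\|h\|_2.\tag{6}
$$
In particular $\|h\|_\circ\le\|h\|_1\le4\sqrt s\|h\|_2$. Since $r\sqrt s\to0$, (4) yields
$$
x:=\operatorname{Av}_1[\omega_i|\delta_i|]\ge\kappa\|h\|_2/2.
$$

Let $H$ be the Huber function, equal to $t^2/2$ for $|t|\le1$ and to $|t|-1/2$ otherwise. By (3), $(\log\cosh)''(v_i+t)\ge\omega_iH''(t)$ for $|t|\ne1$. Integrate twice, and then use the convexity of $H$ together with $H(0)=0$ and $\omega_i\le1$:
$$
G\ge\operatorname{Av}_1[\omega_iH(\delta_i)]\ge\operatorname{Av}_1[H(\omega_i|\delta_i|)]\ge H(x)\ge\tfrac12x\min(x,1).
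$$
On the other hand, (6) gives $G\le4\lambda\sqrt s\,x/\kappa$. Hence $\min(x,1)\le8\lambda\sqrt s/\kappa<1$. We conclude that w.h.p.
$$
\|h\|_2\le16\lambda\sqrt s/\kappa^2,\qquad\|h\|_1\le64\lambda s/\kappa^2.\tag{7}
$$

For $i\in S_2$, the vector $h$ is a function of $(X_{-i},y_{-i})$. Lemma 1 therefore bounds $\mathbb E(\delta_i/\|h\|_2)^4$ by a constant. By Markov's inequality and (7),
$$
\rho:=\Big(\sum_{i\in S_2}\delta_i^4\Big)^{1/2}=O_P(\sqrt n)\,\|h\|_2^2=O_P(\eta),
\qquad
\Delta:=\max_{i\in S_2}|\delta_i|\le\sqrt\rho=o_P(1).\tag{8}
$$

### Step 2. Feasibility

Let $\nu=2Br/\kappa$ and $Q(u)=(u^\top\Gamma u)^{1/2}$, and define
$$
F(u)=\tfrac12Q(u)^2-c^\top u+\nu\|u\|_\circ .
$$
We show that w.h.p. $F$ has a minimizer that satisfies (1).

Suppose (4) holds and $\Delta\le1$. By (3), $\tilde w_i\ge\omega_i\ge\omega_i^2$ for $i\in S_2$. So (4) and Cauchy–Schwarz give $\kappa\|u\|_2\le Q(u)+Br\|u\|_\circ$. Together with $c^\top u\le\|u\|_2$, this implies
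$$
F(u)\ge\tfrac12Q(u)^2-\tfrac2\kappa Q(u)+\|u\|_2\ge\|u\|_2-R.
$$
Thus $F$ has a global minimizer $u^*$, and $\|u^*\|_2\le R$ because $F(0)=0$.

For $b\in\mathcal D$, compare $F(u^*)$ with $F(u^*\pm tb)$ and let $t\downarrow0$. Since $\|b\|_\circ\le1$, we obtain $|b^\top(\Gamma u^*-c)|\le\nu$. This gives the first two constraints in (1).

For the third, fix $i\in S_2$ and delete the $i$th term:
$$
F_i(u)=F(u)-\frac{\tilde w_i(X_i^\top u)^2}{2|S_2|}.
$$
On the whole sample space, let $u^{(i)}$ be the minimizer of $F_i$ over the ball $\|u\|_2\le R$ that has least Euclidean norm. Like $F_i$, it depends only on $(X_{-i},y_{-i})$. It is measurable, being the limit as $t\downarrow0$ of the unique minimizers of $F_i+t\|\cdot\|_2^2$ on the ball.

Adding the inequalities $F(u^*)\le F(u^{(i)})$ and $F_i(u^{(i)})\le F_i(u^*)$, and using $\tilde w_i>0$, we get
$$
|X_i^\top u^*|\le|X_i^\top u^{(i)}|.
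$$
By Lemma 1 and a union bound,
$$
\mathbb P\Big(\max_{i\in S_2}|X_i^\top u^{(i)}|>R\sqrt{8K\log n}\Big)\le\frac{2e^{2K}}n .
$$
So w.h.p. $u^*$ also satisfies the third constraint.

### Step 3. The limit law

From now on all sums are over $S_2$. Put $N=|S_2|$, $a_i=X_i^\top\hat u$, and
$$
\hat\sigma^2=\sum\tilde w_ia_i^2=N^2\widehat V,\qquad\sigma^2=\sum w(v_i)a_i^2 .
$$
By Step 2, w.h.p. $\hat u$ satisfies (1). The second constraint and Cauchy–Schwarz then give
$$
\tfrac14\le(c^\top\Gamma\hat u)^2\le(c^\top\Gamma c)(\hat u^\top\Gamma\hat u)\le\operatorname{Av}_2[(X_i^\top c)^2]\;\hat\sigma^2/N.
$$
The last average has bounded expectation. Also $e^{-\Delta}\le\sigma/\hat\sigma\le e^{\Delta}$ by (2). Hence $\hat\sigma>0$ w.h.p., and
$$
1/\hat\sigma=O_P(n^{-1/2}),\qquad\sigma/\hat\sigma\xrightarrow{P}1.\tag{9}
$$

By Taylor's theorem, the bound $|w'|\le2w$, and (2),
$$
y_i-\tanh\tilde v_i=\xi_i-\tilde w_i\delta_i+\zeta_i,\qquad|\zeta_i|\le e^{2\Delta}\tilde w_i\delta_i^2 .
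$$
Therefore
$$
\frac{\hat\tau-c^\top\theta}{\sqrt{\widehat V}}
=\frac{\sum a_i\xi_i}{\hat\sigma}+\frac{N(c-\Gamma\hat u)^\top h}{\hat\sigma}+\frac{\sum a_i\zeta_i}{\hat\sigma}.\tag{10}
$$
By the first constraint, (7) and (9), the second term has absolute value at most $nC_1r\|h\|_1/\hat\sigma=O_P(\eta)$. By Cauchy–Schwarz, $\tilde w_i\le1$ and (8), the third has absolute value at most $e^{2\Delta}\rho=O_P(\eta)$.

For the first term we use the Berry–Esseen theorem [6, §XVI.5]. It states that if $Z_i$ are independent and centered, with total variance $\sigma^2>0$, then
$$
\sup_t\Big|\mathbb P\Big(\sum Z_i\le t\sigma\Big)-\Phi(t)\Big|\le C_{\rm BE}\,\sigma^{-3}\sum\mathbb E|Z_i|^3,
$$
where $\Phi$ is the standard normal distribution function and $C_{\rm BE}$ is an absolute constant.

Condition on $(X,y_{-S_2})$, which fixes the $a_i$ and $\sigma$. The variables $Z_i=a_i\xi_i$ are then independent and centered, with total variance $\sigma^2$ and $|Z_i|\le2|a_i|$. By the third constraint and (9), the conditional distribution function of $\sum a_i\xi_i/\sigma$ differs from $\Phi$ by at most
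$$
2C_{\rm BE}\max_{i\in S_2}|a_i|/\sigma=O_P\big(\sqrt{\log n/n}\big)
$$
on the event $\sigma>0$, which holds w.h.p. Bounded convergence gives $\sum a_i\xi_i/\sigma\xrightarrow{D}N(0,1)$. The theorem follows from (9), (10) and Slutsky's lemma. ∎

## 5. Consequences

The model and $c$ may vary arbitrarily with $n$. So the intervals $\hat\tau\pm\Phi^{-1}(1-\alpha/2)\widehat V^{1/2}$ have asymptotic coverage $1-\alpha$, uniformly over $c\neq0$ and over all models satisfying (A1)–(A3) with the given $K,s,d$. The variance $V$ of [11] equals $\sigma^2/N^2$, so (9) gives $\widehat V/V\to1$ in probability. These two facts recover Proposition 2.1 of [11].

The bounds (7) are their Proposition 2.3. Our proof of these bounds uses only $s\log d=o(n)$ as its sparsity condition.
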